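\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\br}{\bar\rho}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\Large\bf A short proof of global classical solvability for the two-dimensional compressible Navier-Stokes equations in $\RR$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Jiu, Wang and Xin proved that the compressible Navier-Stokes equations in the plane, with constant shear viscosity, bulk viscosity $\rho^\beta$ ($\beta>\frac43$) and positive far-field density, have global classical solutions for large data. We give a short proof of this theorem. The upper bound of the density comes from one differential inequality for the logarithms of two standard energies, closed by an elementary pointwise bound for the effective viscous flux. It requires no commutators, no Hardy-BMO duality, no spatial weights and no preliminary $L^p$ estimates of the density. The argument allows initial vacuum, covers every $\beta>1$ and every adiabatic exponent $\gamma>1$, and gives an upper bound independent of time.

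{\bf Key Words:} compressible Navier-Stokes equations, Vaigant-Kazhikhov model, large data, effective viscous flux, vacuum

\section{Introduction}

This paper is about the isentropic Navier-Stokes system
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\cL_\rho u:=\mu\Delta u+\nabla((\mu+\lambda(\rho))\dv u)
\end{array}\right.
\end{equation}
for a density $\rho\ge0$ and a velocity $u=(u_1,u_2)$ on $(0,\infty)\times\RR$. The constitutive laws are
\begin{equation}
\mu={\rm const}>0,\qquad \lambda(\rho)=\rho^\beta,\qquad P(\rho)=\rho^\gamma,
\end{equation}
and the data approach a constant state with density $\br>0$:
\begin{equation}\label{init}
(\rho,u)(0,x)=(\rho_0,u_0)(x)\to(\br,0)\quad\text{as }|x|\to\infty.
\end{equation}

When both viscosities are constant, global smooth solutions are known near equilibrium \cite{MN}, and global weak solutions for large data \cite{Lions}. Vaigant-Kazhikhov \cite{VK} discovered that a bulk viscosity $\rho^\beta$ with $\beta>3$ yields global smooth solutions in two dimensions with no smallness assumption. On the torus, vacuum was admitted by Jiu-Wang-Xin \cite{JWX2}, and Huang-Li \cite{HL1} reached $\beta>\frac43$. The Cauchy problem with $\br=0$ was solved in \cite{JWX3,HL2}. The case $\br>0$ is the theorem of Jiu-Wang-Xin \cite{JWX}, which assumes $\beta>\frac43$ and $1<\gamma\le2\beta$.

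The range of $\beta$ has recently been enlarged in other settings. Fan-Jiang-Li-L\"u \cite{FJLL,FJLL2} obtained time-independent density bounds for all $\beta>1$ on the torus, in the plane with $\br=0$, and in bounded domains with slip conditions. The endpoint $\beta=1$ is due to Li-Liang-Ye \cite{LLY} for $\br=0$ and to Fan-Huang-Lei \cite{FHL} on the torus.

The proofs in \cite{JWX,HL2,FJLL,LLY,FHL} have a common first stage, inherited from \cite{VK}. To control the pressure, they improve the integrability of $\rho$ through a transport equation containing the potential $\Delta^{-1}\dv(\rho u)$ and a commutator of Riesz transforms. In the plane this stage calls for weighted estimates, which are the source of the condition $\gamma\le2\beta$ in \cite{JWX}. All five papers then use Hardy-BMO duality to estimate $\nabla u$.

Here we prove the theorem of \cite{JWX} without either of these stages. Let $R$ be the supremum of the density and $F$ the effective viscous flux. We rely on three observations.
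\begin{itemize}
\item[(i)] Add the constant $K=R^{(\gamma-\beta)_+}$, which is the size of $P/(2\mu+\lambda)$, to the first-order energy. Then the basic energy suffices to control every pressure term. The cost is a source of size $KR\log R=o(R^\gamma)$ in the equation for the density along a particle path, and the pressure absorbs it.
\item[(ii)] The cubic terms in the first-order estimate may be bounded crudely by the maximum of $F$ and of the vorticity, since that maximum has to be estimated anyway.
\item[(iii)] That maximum is controlled by the Cauchy-Pompeiu formula, cut at two radii whose ratio is a power of $R$ (Lemma \ref{point}). This works in the presence of vacuum.
\end{itemize}
The complete proof of the density bound consists of Lemma \ref{point} and Steps 1--3 of Section 3.

The closest earlier work is \cite{FJLL}. The plan of estimating $\|F\|_\infty$ from logarithmic versions of both of Hoff's energy estimates \cite{Hoff}, with a loss $R\log R$, is found there. Its execution there also uses density moments, Trudinger's inequality, a pressure dissipation estimate and successive density levels. The first logarithmic estimate goes back to Perepelitsa \cite{P}, and dividing higher energy inequalities by the energy is a device of Foias-Guillop\'e-Temam \cite{FGT}. A shift of the energy by a small power of the density level appears in \cite{LLY}, where it is used together with moment estimates. Lemma \ref{point} is a variant of the Brezis-Gallou\"et inequality \cite{BG}, and our last comparison argument is in the spirit of Zlotnik \cite{Z}. What follows the density bound uses standard methods, and is included to make the proof complete.

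The potential energy is
$$\Psi(\rho,\br)=\frac1{\gamma-1}\big[\rho^\gamma-\br^\gamma-\gamma\br^{\gamma-1}(\rho-\br)\big].$$
We call a solution classical if $\rho$, $u$, their first derivatives and $\nabla^2u$ are continuous for $t>0$. We prove two theorems.

\begin{Theorem}\label{th1}
Let $\beta>1$, $\gamma>1$, $2<q<\infty$ and $0<\alpha\le2$. Assume that $\inf\rho_0>0$ and
\begin{equation}\label{data}
\rho_0-\br\in W^{2,q},\qquad u_0\in H^2,\qquad \big(\rho_0|u_0|^2+\Psi(\rho_0,\br)\big)(1+|x|^\alpha)\in L^1.
\end{equation}
Then \eqref{CNS}--\eqref{init} has a global classical solution. For every $T>0$ it satisfies $0<c_1\le\rho\le C_1$ on $[0,T]\times\RR$, with $C_1$ independent of $T$, and it is the only solution with
\begin{equation}\label{regA}
\begin{gathered}
\rho-\br,\ P(\rho)-P(\br)\in C([0,T];L^2\cap W^{2,q}),\\
\Psi(\rho,\br)(1+|x|^\alpha)\in C([0,T];L^1),\qquad \sqrt\rho\,u|x|^{\alpha/2}\in C([0,T];L^2),\\
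u\in L^\infty_TH^1\cap L^2_TW^{2,q},\qquad u_t\in L^2_T(L^2\cap L^q).
\end{gathered}
\end{equation}
The solution has the further regularity
\begin{equation}\label{regB}
\begin{gathered}
u\in C([0,T];H^2)\cap L^2_TH^3,\qquad \sqrt t\,u\in L^\infty_TH^3,\qquad tu\in L^\infty_TW^{3,q},\\
u_t\in L^2_TH^1,\qquad \sqrt t\,u_t\in L^2_TH^2\cap L^\infty_TH^1,\qquad tu_t\in L^\infty_TH^2,\\
\sqrt t\sqrt\rho\,u_{tt}\in L^2_TL^2,\qquad t\sqrt\rho\,u_{tt}\in L^\infty_TL^2,\qquad t\nabla u_{tt}\in L^2_TL^2
\end{gathered}
\end{equation}
if and only if $\rho_0-\br\in H^2$.
\end{Theorem}

\begin{Theorem}\label{th2}
In Theorem \ref{th1}, replace the assumption $\inf\rho_0>0$ by $\rho_0\ge0$ and
\begin{equation}\label{cc}
\cL_{\rho_0}u_0-\nabla P(\rho_0)=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2.
\end{equation}
Then all the conclusions remain true, with the density bounds replaced by $0\le\rho\le C_1$.
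\end{Theorem}

\begin{Remark}
Theorems 1.1 and 1.2 of \cite{JWX} assume $\beta>\frac43$, $\gamma\le2\beta$, $P(\rho_0)-P(\br)\in W^{2,q}$ and $\alpha^2<4/(1+\sqrt{2+\lambda(\br)/\mu})$. All data and parameters admitted there are therefore admitted here. Our argument does not reach $\beta=1$.
\end{Remark}

\begin{Remark}
In \cite{JWX}, \eqref{regB} is asserted without mention of the condition $\rho_0-\br\in H^2$. By the ``only if'' part above, that assertion has to be read with this condition. It does not follow from \eqref{data}, as the example $u_0=0$, $\rho_0=\br\,(1+\frac12\langle x\rangle^{-3}\sin|x|^2)$ shows. Existence, uniqueness, the density bounds and \eqref{regA} are proved below without it.
\end{Remark}

Section 2 contains identities and auxiliary lemmas. The a priori estimates occupy Section 3, and the theorems are deduced in Section 4.

\medskip\noindent\emph{Notations.} Function spaces and unmarked integrals are over $\RR$. We write $\|\cdot\|_p$ for the $L^p$ norm, $L^p_TX=L^p(0,T;X)$, $B_r=\{|x|<r\}$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl z=\nabla^\perp\cdot z$. The material derivative is $\dot f=D_tf=f_t+u\cdot\nabla f$. Repeated indices are summed. Constants may always depend on $\mu,\beta,\gamma,\br,q$ and on fixed Lebesgue exponents.

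\section{Preliminaries}

Set
$$\nu=2\mu+\lambda(\rho),\quad \Pi=P(\rho)-P(\br),\quad F=\nu\dv u-\Pi,\quad \omega=\curl u,\quad G=F+i\mu\omega.$$
We have $\cL_\rho z=\nabla(\nu\dv z)+\mu\nabla^\perp\curl z$. If vectors are identified with complex numbers, the momentum equation becomes
\begin{equation}\label{mom}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega=(\partial_1+i\partial_2)G.
\end{equation}
From the rules
\begin{equation}\label{rules}
\dot\lambda=-\beta\lambda\dv u,\qquad \dot P=-\gamma P\dv u,\qquad D_t\partial_jf=\partial_j\dot f-\partial_ju\cdot\nabla f
\end{equation}
we obtain
\begin{equation}\label{Fdot}
\begin{gathered}
\dot\omega=\curl\dot u-\omega\dv u,\qquad \dot F=\nu\dv\dot u+H,\\
H:=-\nu\,\partial_ju_k\partial_ku_j-\beta\lambda(\dv u)^2+\gamma P\dv u.
\end{gathered}
\end{equation}
The operator $\mathcal Tf=f_t+\dv(fu)$ satisfies
\begin{equation}\label{T}
\mathcal T(\rho f)=\rho\dot f,\qquad \mathcal T\partial_jf=\partial_j(\dot f+f\dv u)-\partial_k(f\partial_ju_k).
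\end{equation}
Applying it to \eqref{mom} gives Hoff's equation
\begin{equation}\label{mom2}
\rho\ddot u=\cL_\rho\dot u+\dv Q,\qquad Q_{jk}=(H+F\dv u)\delta_{jk}-F\partial_ju_k-\mu\omega\,\partial_j^\perp u_k.
\end{equation}

We use the Gagliardo-Nirenberg, Calder\'on-Zygmund and Beale-Kato-Majda inequalities in the following forms. For the last one see \cite{BKM} and \cite[Section 2]{HL2}.

\begin{Lemma}\label{std}
Let $2\le p<\infty$. For complex functions $f\in H^1$ and vector fields $z\in H^1$,
\begin{itemize}
\item[(1)] $\|f\|_p\le C\|f\|_2^{2/p}\|\nabla f\|_2^{1-2/p}$;
\item[(2)] $\|\nabla z\|_p\le C(\|\dv z\|_p+\|\curl z\|_p)$ and $\|\nabla f\|_p\le C\|(\partial_1+i\partial_2)f\|_p$;
\item[(3)] $\|\nabla z\|_\infty\le C(\|\dv z\|_\infty+\|\curl z\|_\infty)\log(e+\|\nabla^2z\|_p)+C\|\nabla z\|_2+C$ if $p>2$.
\end{itemize}
\end{Lemma}

The next lemma takes the place of the commutator estimates.

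\begin{Lemma}\label{point}
Let $G\in C^1\cap L^2$, $v\in H^1$ and $0\le\rho\le R$ satisfy $(\partial_1+i\partial_2)G=\rho v$. There is an absolute constant $C$ such that, for $0<r\le\ell$,
$$\|G\|_\infty\le C\Big[\ell^{-1}\|G\|_2+\Big(R\log\frac{e\ell}r\Big)^{1/2}\|\sqrt\rho\,v\|_2+Rr\|\nabla v\|_2\Big].$$
\end{Lemma}
\pf By translation it is enough to bound $G(0)$. The Cauchy-Pompeiu formula on $B_s$, averaged over $s\in(0,\ell)$ with weight $2s/\ell^2$, gives
$$|G(0)|\le\frac1{\pi\ell^2}\int_{B_\ell}|G|\,dx+\frac1{2\pi}\int_{B_\ell}\frac{\rho|v|}{|x|}\,dx.$$
By the Cauchy-Schwarz inequality, the first term is at most $\ell^{-1}\|G\|_2$, and the annulus $B_\ell\setminus B_r$ contributes at most $(R\log(\ell/r))^{1/2}\|\sqrt\rho\,v\|_2$ to the second.

Let $\bar v$ be the average of $v$ over $B_r$. The Poincar\'e-Sobolev inequality gives
$$\int_{B_r}\frac{\rho|v-\bar v|}{|x|}\,dx\le R\|v-\bar v\|_{L^4(B_r)}\big\||x|^{-1}\big\|_{L^{4/3}(B_r)}\le CRr\|\nabla v\|_2.$$
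Finally let $a=\int_{B_r}\rho\,dx$. Splitting at $|x|=\sqrt{a/R}$ shows that $\int_{B_r}\rho|x|^{-1}dx\le C\sqrt{Ra}$. Hence, by Poincar\'e's inequality,
$$\int_{B_r}\frac{\rho|\bar v|}{|x|}\,dx\le C\sqrt R\,\|\sqrt\rho\,\bar v\|_{L^2(B_r)}\le C\sqrt R\,\|\sqrt\rho\,v\|_2+CRr\|\nabla v\|_2.$$
The four contributions add up to the stated bound. \epf

The remaining lemmas play no part in the density bound. The first, an inequality of Lions-Villani \cite{LV}, handles $\lambda''$ and $P''$ near vacuum.

\begin{Lemma}\label{root}
If $2\le p<\infty$, $\rho-\br\in W^{2,p}$ and $\inf\rho>0$, then $\|\rho^{-1}|\nabla\rho|^2\|_p\le C\|\nabla^2\rho\|_p$, with $C$ independent of $\rho$. Consequently $\|\nabla^2\rho^b\|_p\le C_b\|\rho\|_\infty^{b-1}\|\nabla^2\rho\|_p$ for $b\ge1$.
\end{Lemma}
\pf For each fixed $j$, integration by parts gives
$$(p-1)\int\rho^{-p}|\partial_j\rho|^{2p}dx=(2p-1)\int\rho^{1-p}|\partial_j\rho|^{2p-2}\partial_j^2\rho\,dx.$$
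Now use H\"older's inequality, and then the chain rule. \epf

By a \emph{smooth solution} on $[0,T]$ we mean one with $\inf\rho>0$, $(\rho-\br,u)\in C([0,T];H^6)$ and $u\in L^2_TH^7$.

\begin{Lemma}\label{local}
If $(\rho_0-\br,u_0)\in H^6$ and $\inf\rho_0>0$, there is a unique smooth solution for a time depending only on this norm and this infimum. It can be continued as long as $\rho$, $1/\rho$ and $\int_0^t\|\nabla(\rho,u)\|_\infty^2ds$ stay bounded.
\end{Lemma}
\pf The first statement is the classical local theory of symmetric hyperbolic-parabolic systems \cite{VH,K}. For the second, let $S=\mu\nabla u+(\mu+\lambda)(\dv u)I$ and write
$$\dot\rho=-\rho\dv u,\qquad \dot u+\rho^{-1}\nabla P=\dv(\rho^{-1}S)-S\nabla\rho^{-1}.$$
Perform the $H^6$ energy estimate for $V=(\rho-\br,u)$, moving one derivative off the last two terms at top order. Moser's product, commutator and composition inequalities give
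$$\frac d{dt}\|V\|_{H^6}^2+c\|\nabla u\|_{H^6}^2\le C(1+\|\nabla V\|_\infty)\|V\|_{H^6}\big(\|V\|_{H^6}+\|\nabla u\|_{H^6}\big),$$
where $c,C$ depend on the bounds for $\rho$ and $1/\rho$. Young's and Gronwall's inequalities bound $\|V\|_{H^6}$. \epf

The last lemma is maximal regularity for linear parabolic systems \cite[Theorem 2.1 and Section 4.2]{GV}, combined with the embedding $H^1\subset B^{2-2/s}_{q,s}$. We need it only for data with $\nabla\rho_0\notin L^2$.

\begin{Lemma}\label{maxreg}
Let $2<q<\infty$ and $1<s<q/(q-1)$. Let the matrix coefficients of $A=a^{jk}(t,x)\partial_j\partial_k$ be bounded, Lipschitz in $x$ and Legendre-Hadamard elliptic, all uniformly. Then for $\tau\le1$ and $z\in W^{1,s}(0,\tau;L^q)\cap L^s_\tau W^{2,q}$,
$$\|z_t\|_{L^s_\tau L^q}+\|z\|_{L^s_\tau W^{2,q}}\le C\big(\|z(0)\|_{H^1}+\|z_t-Az\|_{L^s_\tau L^q}\big),$$
where $C$ depends only on $q$, $s$ and the constants in the three assumptions.
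\end{Lemma}

\section{A priori estimates}

Let $(\rho,u)$ be a smooth solution on $[0,T]$. Let $g=(\sqrt\rho\,\dot u)(0)$, in agreement with \eqref{cc}, and put
$$E_0=\int\Big(\frac12\rho_0|u_0|^2+\Psi(\rho_0,\br)\Big)dx,\qquad R=\max\Big\{e,\sup_{[0,T]\times\RR}\rho\Big\},\qquad K=R^{(\gamma-\beta)_+}.$$
Thus $R$ and $K\ge1$ are constant in time. We work with
\begin{gather*}
D(t)=\int\big(\mu\omega^2+\nu(\dv u)^2\big)dx\ge\mu\|\nabla u\|_2^2,\\
Y(t)=K+\int\Big(\mu\omega^2+\frac{F^2}\nu\Big)dx,\qquad W(t)=K^2+\int\rho|\dot u|^2dx.
\end{gather*}
In Steps 1--3 the constants $C$ depend on the solution only through an upper bound for $E_0$. In particular they are independent of $R$, $T$ and $\inf\rho$.

\medskip\noindent\underline{Step 1. The basic energy:}

\begin{Lemma}\label{energy}
We have $\int(\frac12\rho|u|^2+\Psi)\,dx+\int_0^tD\,ds=E_0$. Moreover,
\begin{gather}
P+|\Pi|\le CK\nu,\qquad \int\frac{\Pi^2}\nu\,dx\le CK,\label{press}\\
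C^{-1}Y\le K+D\le CY,\qquad \|G\|_2^2\le CR^\beta Y,\qquad \|\nabla G\|_2^2\le RW.\label{comp}
\end{gather}
\end{Lemma}
\pf The energy density $E=\frac12\rho|u|^2+\Psi$ obeys
\begin{equation}\label{locen}
E_t+\dv\Big[(E+\Pi)u-\frac\mu2\nabla|u|^2-(\mu+\lambda)u\dv u\Big]+\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2=0,
\end{equation}
and integration gives the energy identity. The choice of $K$ ensures $1+P\le CK\nu$. Since $\Psi\ge c(\rho-\br)^2$ for $\rho\le2\br$ and $\Psi\ge c\rho^\gamma$ for $\rho\ge2\br$, we also have $\Pi^2\le C(1+P)\Psi$. This proves \eqref{press}. The bounds \eqref{comp} follow, in order, from $F=\nu\dv u-\Pi$ and \eqref{press}, from $\nu\le CR^\beta$, and from \eqref{mom} and Plancherel's theorem. \epf

\noindent\underline{Step 2. Two differential inequalities:}

\begin{Lemma}\label{hoff}
With $m=3\beta+1$,
\begin{align}
Y'+2W&\le C(\|G\|_\infty+K)Y,\label{Y}\\
W'+\mu\|\nabla\dot u\|_2^2&\le CR^mYW.\label{W}
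\end{align}
\end{Lemma}
\pf By \eqref{press},
\begin{equation}\label{FH}
|F|\le C\nu(|\dv u|+K),\qquad |H|\le C\nu(|\nabla u|^2+K|\dv u|).
\end{equation}
Using $\frac d{dt}\int f\,dx=\int(\dot f+f\dv u)\,dx$ and \eqref{Fdot}, we find
$$Y'=2\int(F\dv\dot u+\mu\omega\curl\dot u)\,dx+\int\Big[\frac{2FH}\nu+\Big(1+\frac{\beta\lambda}\nu\Big)\frac{F^2}\nu\dv u-\mu\omega^2\dv u\Big]dx.$$
By \eqref{mom}, the first term equals $-2\int\rho|\dot u|^2dx=2K^2-2W$. By \eqref{FH}, the bracket is at most $C|G||\nabla u|^2+CK|F||\dv u|$. Each of $K$, $\|\nabla u\|_2^2$ and $\int|F||\dv u|\,dx\le\sqrt{YD}$ is at most $CY$, so \eqref{Y} follows.

Next, \eqref{FH} gives $|Q|\le CR^\beta(|\nabla u|^2+K|\nabla u|)$. Testing \eqref{mom2} with $\dot u$, we get
$$W'+\mu\|\nabla\dot u\|_2^2\le C\|Q\|_2^2\le CR^{2\beta}\big(\|\nabla u\|_4^4+K^2Y\big).$$
Lemma \ref{std} (1), (2) and Lemma \ref{energy} give
$$\|\nabla u\|_4^4\le C\|G\|_2^2\|\nabla G\|_2^2+C\|\Pi/\nu\|_4^4\le CR^{\beta+1}YW+CK^3.$$
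Since $K\le Y$ and $K^2\le W$, this proves \eqref{W}. \epf

\noindent\underline{Step 3. Upper bound of the density:}

\begin{Lemma}\label{upper}
We have $R\le C_1$, where $C_1$ depends only on upper bounds for $E_0$, $\|\rho_0\|_\infty$, $\|\nabla u_0\|_2$ and $\|g\|_2$.
\end{Lemma}
\pf Define
$$\cE=\log\frac YK+R^{-m}\log\frac W{K^2}\ge0,\qquad J=\frac WY+\mu R^{-m}\frac{\|\nabla\dot u\|_2^2}W.$$
Divide \eqref{Y} by $Y$, divide \eqref{W} by $R^mW$, and add. Since $K\cE\le Y+2\sqrt W\le2Y+W/Y$, we obtain
\begin{equation}\label{E1}
\cE'+K\cE+J\le C\|G\|_\infty+CY.
\end{equation}
For $0<\ve\le1$, apply Lemma \ref{point} to \eqref{mom} with $\ell=R^mY^{-1/2}$ and $r=\ve R^{-m}Y^{-1/2}$. The ratio $\ell/r=R^{2m}/\ve$ does not involve $Y$. By \eqref{comp}, $m\ge2$ and Young's inequality,
\begin{align*}
\|G\|_\infty&\le CY+C_\ve(R\log R)^{1/2}W^{1/2}+C\ve R^{-m/2}Y^{-1/2}\|\nabla\dot u\|_2\\
&\le C\ve J+C_\ve(R\log R)Y.
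\end{align*}
Add $\|G\|_\infty$ to both sides of \eqref{E1} and fix $\ve$ small. With $Y\le C(K+D)$ this gives the main inequality
\begin{equation}\label{main}
\cE'+K\cE+\|G\|_\infty\le C(R\log R)(K+D).
\end{equation}

The increasing function $\Lambda(\rho)=2\mu\log\rho+\rho^\beta/\beta$ satisfies
$$D_t\Lambda(\rho)=-\nu\dv u=P(\br)-P(\rho)-F.$$
Along any particle path, $y=\Lambda(\rho)+\cE$ therefore obeys
$$y'+P(\rho)+K\cE\le N(K+D),\qquad N:=C_0R\log R,$$
where $C_0\ge1$ is a constant of the same kind as $C$. Put $\rho_*=(NK)^{1/\gamma}\ge1$. Whenever $y\ge\Lambda(\rho_*)+N$, we have $\rho\ge\rho_*$ or $\cE\ge N$. In both cases $P(\rho)+K\cE\ge NK$, and so $y'\le ND$. Since $\int_0^TD\,dt\le E_0$, it follows that
$$\Lambda(\rho)\le y\le\max\{y(0),\Lambda(\rho_*)+N\}+NE_0.$$
Because $K\ge1$, we have $y(0)\le C'$, where $C'>0$ depends only on the four bounds in the statement. If $R>e$, taking the supremum over all paths and times gives
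$$\Lambda(R)\le C'+\Lambda(\rho_*)+CR\log R.$$
As $\beta>1$ and $\gamma>1$, we have $\rho_*^\gamma=C_0R^{1+(\gamma-\beta)_+}\log R=o(R^\gamma)$ for $R\to\infty$. The right side is thus $o(R^\beta)$, whereas $\Lambda(R)\ge R^\beta/\beta$. Hence $R\le C_1$. \epf

\noindent\underline{Step 4. Lower bound of the density and higher order estimates:}

\medskip
Let $h_1=1+\|\dot u\|_{H^1}$ and $h_2=h_1+\|\sqrt\rho\,\ddot u\|_2$.

\begin{Lemma}\label{high}
Let $T+E_0+\|\rho_0-\br\|_{W^{2,q}}+\|\nabla u_0\|_2+\|g\|_2\le M$. With $C=C(M)$, we have $\rho\ge C^{-1}\inf\rho_0$ and
\begin{gather}
\sup_{[0,T]}\,(th_1^2+t^2h_2^2)+\int_0^T\big(h_1^2+th_2^2+t^2\|\ddot u\|_{H^1}^2\big)dt\le C,\label{hi1}\\
\sup_{[0,T]}\big(\|\rho-\br\|_{L^2\cap W^{2,q}}+\|u\|_{H^1\cap W^{1,q}}\big)+\int_0^T\|u\|_{W^{3,q}}dt\le C,\label{hi2}\\
\|u\|_{W^{2,q}}+\|u_t\|_{L^2\cap L^q}\le Ch_1,\qquad \|u\|_{W^{3,q}}+\|\dot u\|_{W^{1,q}}\le Ch_2.\label{hi3}
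\end{gather}
If in addition $\|\rho_0-\br\|_{H^2}\le M$, then
\begin{equation}\label{hi4}
\|u\|_{H^3}+\|u_t\|_{H^1}\le Ch_1,\qquad \|u_t\|_{H^2}+\|u_{tt}-\ddot u\|_{H^1}\le Ch_2.
\end{equation}
\end{Lemma}
\pf \emph{(a) First derivatives.} Lemma \ref{upper} gives $R\le C$, so $\|\rho-\br\|_2^2\le C\|\Psi\|_1\le C$. From $\br\|z\|_2^2\le\|\sqrt\rho\,z\|_2^2+\|\rho-\br\|_2\|z\|_4^2$ and Lemma \ref{std} (1) we get
\begin{equation}\label{poin}
\|z\|_{H^1}\le C(\|\sqrt\rho\,z\|_2+\|\nabla z\|_2),\qquad z\in H^1.
\end{equation}
Integration of \eqref{main} bounds $\cE$, hence $Y$ and $W$. Then $h_1\le C(1+\|\nabla\dot u\|_2)$, and \eqref{W} bounds $\int_0^Th_1^2dt$. By \eqref{mom}, Lemma \ref{std} (2) and Sobolev embedding, for $2\le p<\infty$,
$$\|G\|_{H^1}+\|u\|_{W^{1,p}}+\|Q\|_p\le C,\qquad \|u_t\|_p+\|G\|_\infty+\|\dv u\|_\infty\le Ch_1.$$
The lower bound for $\rho$ follows from $D_t\log\rho=-\dv u$.

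We estimate $\nabla\rho$ by the method of Huang-Li-Xin \cite{HLX}. Differentiating $\nu\dv u=F+\Pi$ and the continuity equation gives
\begin{equation}\label{grad}
\begin{gathered}
\|\nabla^2u\|_p\le C\|\rho\dot u\|_p+C\|(1+|\dv u|)\nabla\rho\|_p\le Ch_1(1+\|\nabla\rho\|_p),\\
\frac d{dt}\|\nabla\rho\|_p\le C\|\nabla u\|_\infty\|\nabla\rho\|_p+C\|\nabla^2u\|_p.
\end{gathered}
\end{equation}
For $p\ge q$, Lemma \ref{std} (3) now yields $\frac d{dt}\log(e+\|\nabla\rho\|_p)\le Ch_1^2\log(e+\|\nabla\rho\|_p)$. Therefore
\begin{equation}\label{grad2}
\|\nabla\rho\|_p\le C,\qquad \|\nabla^2u\|_p+\|\nabla u\|_\infty\le Ch_1\qquad(q\le p<\infty).
\end{equation}

\emph{(b) The second material derivative.} Apply $\mathcal T$ to \eqref{mom2}. The entries of $Q$ are polynomials in $\lambda,P,\nabla u$ whose monomials have degree one or two in $\nabla u$. So \eqref{rules} and \eqref{T} give
$$\rho D_t\ddot u=\cL_\rho\ddot u+\dv Q_1,\qquad |Q_1|\le C(1+|\nabla u|)(|\nabla\dot u|+|\nabla u|^2),$$
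and $\|Q_1\|_2\le Ch_1^2$. Testing this equation and \eqref{mom2} with $\ddot u$, we obtain
$$\frac d{dt}\|\sqrt\rho\,\ddot u\|_2^2+\mu\|\nabla\ddot u\|_2^2\le Ch_1^4,\qquad \|\sqrt\rho\,\ddot u\|_2^2\le Ch_1\|\nabla\ddot u\|_2.$$
Also $\frac d{dt}\|\nabla\dot u\|_2^2\le2h_1\|\nabla\ddot u\|_2+Ch_1^3$ by \eqref{rules}. Hence $Z=1+t\|\nabla\dot u\|_2^2+t^2\|\sqrt\rho\,\ddot u\|_2^2$ satisfies
$$Z'+\frac\mu2t^2\|\nabla\ddot u\|_2^2+t\|\sqrt\rho\,\ddot u\|_2^2\le Ch_1^2(1+th_1^2)\le Ch_1^2Z.$$
Gronwall's inequality and \eqref{poin} prove \eqref{hi1}.

\emph{(c) Second derivatives of the density.} Set
$$G_1=\nu\dv\dot u+i\mu\curl\dot u+(\partial_1+i\partial_2)^{-1}\dv Q.$$
The operator acting on $Q$ is a combination of double Riesz transforms, so $\|G_1\|_2\le Ch_1$. By \eqref{mom2}, $(\partial_1+i\partial_2)G_1=\rho\ddot u$, so $\|\nabla G_1\|_2\le Ch_2$. Thus
$$\|\nabla\dot u\|_q\le C(\|G_1\|_q+\|Q\|_q)\le Ch_1^{2/q}h_2^{1-2/q}=Ch_1^{2/q}(\sqrt t\,h_2)^{1-2/q}\cdot t^{1/q-1/2}.$$
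This is at most $Ch_2$. It is also bounded in $L^1(0,T)$, being a product of two factors bounded in $L^2(0,T)$. Differentiating $\nu\dv u=F+\Pi$ and the continuity equation twice, and using \eqref{mom} and Lemma \ref{root}, we get for $p\in\{2,q\}$
\begin{equation}\label{grad3}
\|\nabla^3u\|_p+\Big|\frac d{dt}\|\nabla^2\rho\|_p\Big|\le C\|\nabla\dot u\|_p+Ch_1\|\nabla^2\rho\|_p+C\big\||\nabla\rho|(|\dot u|+|\nabla^2u|)\big\|_p.
\end{equation}
For $p=q$ the last term is at most $Ch_1$, by \eqref{grad2} with exponent $2q$. Gronwall's inequality gives \eqref{hi2} and \eqref{hi3}. In particular $\|\nabla\rho\|_\infty\le C$.

\emph{(d) The case $\|\rho_0-\br\|_{H^2}\le M$.} The first inequality of \eqref{grad} now gives $\|\nabla^2u\|_2\le C(1+\|\nabla\rho\|_2)$, and its second line then gives $\|\nabla\rho\|_2+\|u\|_{H^2}\le C$. Next, \eqref{grad3} with $p=2$ yields $\|\nabla^2\rho\|_2\le C$ and $\|u\|_{H^3}\le Ch_1$. Since $\|\nabla Q\|_2\le Ch_1$, the bound for $\nabla G_1$ implies $\|\dot u\|_{H^2}\le Ch_2$. The rest of \eqref{hi4} follows from
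$$u_t=\dot u-u\cdot\nabla u,\qquad u_{tt}-\ddot u=-u\cdot\nabla(\dot u+u_t)-u_t\cdot\nabla u,$$
because multiplication by an $H^2$ function is bounded on $H^1$ and on $H^2$. \epf

\section{Proof of main results}

By Lemmas \ref{local}, \ref{upper} and \ref{high}, all data with $(\rho_0-\br,u_0)\in H^6$ and $\inf\rho_0>0$ have a global smooth solution. We reach general data by approximation. Note that \eqref{data} implies that $\rho_0$ is bounded and Lipschitz, and that $\rho_0-\br\in L^2$.

\medskip\noindent{\bf Proof of Theorem \ref{th1}:}

\emph{Existence when $\nabla\rho_0\in L^2$.} Mollify the data and let $(\rho^\delta,u^\delta)$ be the corresponding global smooth solutions. Since $\inf\rho_0>0$, the functions $g^\delta$ defined by \eqref{cc} are bounded in $L^2$. Lemmas \ref{upper} and \ref{high} therefore hold uniformly in $\delta$, and $\rho^\delta_t$ is bounded in $L^\infty_TL^2$. By the Aubin-Lions lemma, along a subsequence and for every $T$,
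$$\rho^\delta\to\rho\ \text{ in }C([0,T];C^1_{\rm loc}),\qquad u^\delta\to u\ \text{ in }C([0,T];L^2_{\rm loc})\cap L^2_TC^1_{\rm loc}.$$
The limit solves \eqref{CNS}--\eqref{init}. It inherits the density bounds and the space-time bounds given by \eqref{hi1}--\eqref{hi3}. These include the last line of \eqref{regA}.

The functions $\rho-\br$ and $\Pi$ solve the linear transport equations $\dot\rho=-\rho\dv u$ and $\dot\Pi=-\gamma(\Pi+P(\br))\dv u$, with $u\in L^1_T(H^1\cap W^{3,q})$. Their initial values lie in $L^2\cap W^{2,q}$; for $\Pi$, apply Lemma \ref{root} to $\rho_0^\delta$. This gives the first line of \eqref{regA}.

For $\tau>0$ we have $(u,\dot u)\in L^\infty(\tau,T;W^{3,q}\times W^{1,q})$, and the time derivatives of $u$ and $\dot u$ lie in $L^2(\tau,T;L^2)$. By interpolation, $u$, $\nabla u$, $\nabla^2u$ and $\dot u$ are continuous for $t>0$. Hence the solution is classical.

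If $\rho_0-\br\in H^2$, then \eqref{hi1}, \eqref{hi3} and \eqref{hi4} give every bound in \eqref{regB}. The continuity of $u$ in $H^2$ follows from $u\in L^2_TH^3$ and $u_t\in L^2_TH^1$.

\emph{Existence when $\nabla\rho_0\notin L^2$.} Now $\|g^\delta\|_2$ need not be bounded, so we treat a short initial interval separately. Drop the index $\delta$, take $s$ as in Lemma \ref{maxreg}, and set for $t\le1$
$$X(t)=1+\|\rho-\br\|_{W^{2,q}}+\|1/\rho\|_\infty,\qquad U(t)=\|u\|_{L^\infty_tW^{1,q}}+\|u\|_{L^s_tW^{3,q}}.$$
We have $X(0)\le X_0$ uniformly in $\delta$, and $\|u\|_{L^{2s}_tW^{2,q}}\le CU(t)$ by interpolation. The momentum equation reads
$$u_t-Au=-u\cdot\nabla u+\rho^{-1}(\dv u\,\nabla\lambda-\nabla P),\qquad A=\rho^{-1}\big(\mu\Delta+(\mu+\lambda)\nabla\dv\big).$$
Since $W^{1,q}$ is an algebra, as long as $X\le2X_0$ each of $z=u,\partial_1u,\partial_2u$ satisfies
$$\|z_t-Az\|_q\le C(1+\|u\|_{W^{1,q}})(1+\|u\|_{W^{2,q}}).$$
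Lemma \ref{maxreg} and the continuity equation then give
$$U\le C+Ct^{1/(2s)}(1+U)^2,\qquad X\le X_0\exp(Ct^{1-1/s}U).$$
By continuity, $X+U\le C$ on an interval $[0,t_0]$ independent of $\delta$. This bounds $\int_0^{t_0}\|G\|_\infty dt$. The constant in \eqref{Y} does not involve $g$, so $\sup_{[0,t_0]}Y+\int_0^{t_0}W\,dt\le C$. Thus \eqref{hi2} and the bounds in the last line of \eqref{regA} hold uniformly on $[0,t_0]$. For each $\tau\in(0,t_0]$ there is a time in $(0,\tau)$ at which $W\le C/\tau$. Lemmas \ref{upper} and \ref{high} apply from that time on, uniformly in $\delta$, and we pass to the limit as before.

\emph{The weights.} Since $\rho$ and $u$ are bounded on $[0,T]\times\RR$, the flux in \eqref{locen} is at most $C|u|(\sqrt E+|\nabla u|)$. The function $\psi=\min\{(\langle x\rangle^{\alpha/2}-k)_+,n\}$ is bounded, and $|\nabla\psi|\le1$ because $\alpha\le2$. Testing \eqref{locen} with $\psi^2$ and absorbing the gradient term gives
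$$\frac d{dt}\int\psi^2E\,dx\le\int\psi^2E\,dx+C\int_{\{\langle x\rangle^{\alpha/2}\ge k\}}|u|^2dx.$$
Apply Gronwall's inequality and let $n\to\infty$. By \eqref{data} and $u\in L^2_TL^2$,
$$\sup_{[0,T]}\int(\langle x\rangle^{\alpha/2}-k)_+^2E\,dx\to0\quad\text{as }k\to\infty.$$
So the tails of $\int\langle x\rangle^\alpha E\,dx$ are small uniformly in $t$. As $\Psi\in C([0,T];L^1_{\rm loc})$ and $\sqrt\rho\,u\in C([0,T];L^2)$, the second line of \eqref{regA} follows.

\emph{Uniqueness.} Let $(\tilde\rho,\tilde u)$ be another solution in the class \eqref{regA} with the same data. Put $\sigma=\rho-\tilde\rho$, $z=u-\tilde u$ and $\tilde a=\tilde u_t+\tilde u\cdot\nabla\tilde u\in L^2_TL^q$. Then
\begin{gather*}
\sigma_t+\dv(\sigma u)=-\dv(\tilde\rho z),\\
\rho\dot z-\cL_\rho z=-\sigma\tilde a-\rho z\cdot\nabla\tilde u+\nabla\big[(\lambda(\rho)-\lambda(\tilde\rho))\dv\tilde u-P(\rho)+P(\tilde\rho)\big].
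\end{gather*}
Test these equations with $\sigma$ and $z$. The functions $\lambda$ and $P$ are Lipschitz on bounded sets, $\nabla\tilde\rho$ is bounded, and $|\int\sigma\tilde a\cdot z\,dx|\le C\|\sigma\|_2\|\tilde a\|_q\|z\|_{H^1}$. With \eqref{poin} we obtain
$$\frac d{dt}\big(\|\sigma\|_2^2+\|\sqrt\rho\,z\|_2^2\big)\le C\big(1+\|\nabla u\|_\infty+\|\nabla\tilde u\|_\infty^2+\|\tilde a\|_q^2\big)\big(\|\sigma\|_2^2+\|\sqrt\rho\,z\|_2^2\big)-\mu\|\nabla z\|_2^2.$$
The coefficient is integrable in time. Gronwall's inequality and \eqref{poin} give $\sigma=0$ and $z=0$.

\emph{Necessity of $\rho_0-\br\in H^2$ for \eqref{regB}.} If \eqref{regB} holds, then at almost every time
$$\big(P'(\rho)-\lambda'(\rho)\dv u\big)\nabla\rho=\mu\Delta u+(\mu+\lambda)\nabla\dv u-\rho\dot u\in H^1.$$
The scalar factor on the left tends to $P'(\br)>0$ at infinity, so $\nabla\rho\in L^2$. Outside a large disc, the gradient of this factor is $O(|\nabla\rho|+|\nabla^2u|)$ and hence square integrable. Since $\nabla\rho$ is bounded and $\nabla^2\rho\in L^2_{\rm loc}$, we get $\rho(t)-\br\in H^2$. The continuity equation with $u\in L^1_TH^3$ preserves $H^2$ regularity in both directions of time. Therefore $\rho_0-\br\in H^2$. \epf

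\noindent{\bf Proof of Theorem \ref{th2}:}

The constants in Lemmas \ref{upper} and \ref{high} do not depend on $\inf\rho_0$. It is therefore enough to approximate the data by smooth positive data for which $\|g^\delta\|_2$ stays bounded.

By \eqref{cc} we have $\nabla P(\rho_0)\in L^2$, and hence $\nabla\rho_0\in L^2$. Choose $0\le\chi\in C_c^\infty$ equal to $1$ on a neighbourhood of the compact set $\{\rho_0\le\br/2\}$. As in \cite{JWX}, lift the density to $\rho_0^\delta=\rho_0+\delta\chi$, $0<\delta<1$. We leave $u_0$ unchanged. The corresponding $g^\delta$ satisfies
$$\sqrt{\rho_0^\delta}\,g^\delta=\sqrt{\rho_0}\,g+\nabla\big[(\lambda(\rho_0^\delta)-\lambda(\rho_0))\dv u_0-P(\rho_0^\delta)+P(\rho_0)\big].$$
On $\{\rho_0\le\br/2\}$ we have $\rho_0^\delta\ge\delta$ and $\nabla\rho_0^\delta=\nabla\rho_0$, while elsewhere $\rho_0^\delta\ge\br/2$. Consequently
$$|g^\delta|\le|g|+C\,{\bf 1}_{\operatorname{supp}\chi}\Big[|\nabla^2u_0|+(1+|\nabla u_0|)\Big(1+\frac{|\nabla\rho_0^\delta|}{\sqrt{\rho_0^\delta}}\Big)\Big].$$
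The quotient is bounded in $L^{2q}$ by Lemma \ref{root}, and $\nabla u_0\in L^4$. Thus $\|g^\delta\|_2\le C$.

For fixed $\delta$, the mollifications of $(\rho_0^\delta-\br,u_0)$ converge in $(H^1\cap W^{2,q})\times H^2$, and the densities stay away from zero. We may therefore mollify at a scale so small that $\|g^\delta\|_2$ increases by at most $1$. If $\rho_0-\br\in H^2$, the approximations are also bounded in $H^2$. The passage to the limit, and the arguments for the weights, for uniqueness and for necessity, did not use a positive lower bound of the density. They apply unchanged. \epf

\end{document}
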